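\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fn}{\mathfrak{n}}

\title[A short proof of resolution of idealistic filtrations]{A short proof of resolution of singularities for idealistic filtrations in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawanoue and Matsuki constructed a local resolution algorithm for idealistic filtrations on a nonsingular threefold, with an invariant that drops under every blow up of its final phase. We give a short proof of their theorem, in the stronger global form, over an algebraically closed field of any characteristic. Our invariant consists of Hironaka's number $\beta$ and the exponents of one monomial in an ideal of derivatives. The proof needs no leading generator system, no preparation of polygons, and no case division according to the invariant $\tau$ or to good and bad divisors.
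\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Outline of the paper}

This paper has two aims. One is to prove that every idealistic filtration on a nonsingular threefold has a resolution of singularities (Theorem \ref{thm:main}). The local version of this statement is the main result of Kawanoue--Matsuki \cite{KM}. The other is to retain the effective part of their result, namely an explicit invariant which drops after each blow up in the hardest phase of the process (Theorem \ref{thm:drop}). Our invariant differs from theirs and needs fewer hypotheses. In particular, it drops at every step of their procedure for the monomial case with $\tau=1$ (Corollary \ref{cor:KM}).

The earlier arguments closest to ours fall into two groups. Benito--Villamayor \cite{BV} and Kawanoue--Matsuki \cite{KM}\cite{KM2} first reach a ``monomial case'', by elimination or by leading generator systems, and then study a cleaned equation of degree $p^e$. Hironaka \cite{Hir} follows the characteristic polygon along the blow ups prescribed by Levi and Zariski. Cutkosky \cite{Cut} carries out Hironaka's method for ideals on a threefold with boundary. He treats each value of $\tau$ separately, and for $\tau=1$ he uses a vertex $(\alpha,\beta)$ and a slope of the polygon, after ``well preparation'' and ``very well preparation'' of the coordinates. Cossart--Piltant \cite[\S4]{CP} and Cossart--Jannsen--Saito \cite{CJS} also use prepared polygons, in greater generality, and prove termination indirectly. Strictly decreasing invariants with more entries are built in \cite{CS} and \cite{HP}.

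Several of our ingredients come from this literature. The number $\beta$, and the fact that it does not increase, are Hironaka's; see \cite{Hau00} for its description as a maximum over coordinates. Breaking ties by the exponent of a monomial is suggested by \cite{BV} and \cite{KM}. Lemma \ref{lem:giraud} is a case of Giraud's lemma \cite{Gir}. The reductions in \S3.3 and \S4.3 are those of characteristic zero (cf.~\cite{EV}\cite{Kol}). We include proofs of all of these.

The simplification comes from two points, which we have not seen elsewhere.
\begin{enumerate}
\item A best coordinate before a blow up and a best coordinate after it can be \emph{spliced} into one coordinate by a single formula (Proposition \ref{prop:splice}). This replaces cleaning and preparation.
\item Once the singular locus lies in $\{xy=0\}$, the Nullstellensatz puts a monomial $x^iy^j$ in the ideal of derivatives, and this monomial improves whenever $\beta$ does not. It replaces the reduction to the monomial case in the first group of proofs, and the slope, the second preparation and the cases of $\tau$ in the second.
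\end{enumerate}

In \S2 we state the problem and describe the proof. In \S3 we review marked ideals. In \S4 we reduce the problem to what we call the enclosed case, and in \S5 we solve that case.

Throughout, $k$ is an algebraically closed field of arbitrary characteristic and $W$ is a nonsingular variety of dimension $3$ over $k$. Points are closed unless called generic. We set $\NN=\mathbb Z_{\geq0}$, and we order tuples lexicographically.

\section{Overview}

An \emph{idealistic filtration} (of i.f.g.~type, in the language of \cite{KM}) is a finitely generated graded $\cO_W$-algebra $\cR=\bigoplus_{n\in\NN}(I_n,n)$ given by ideals $\cO_W=I_0\supset I_1\supset\cdots$. We assume $I_1\neq0$, and set
\[
\Sing(\cR)=\{P\in W\mid \ord_P I_n\geq n\text{ for all }n\}.
\]
Let $E$ be a simple normal crossing divisor. A nonsingular subvariety $C$ is \emph{transversal} to $E$ if, in suitable regular parameters at each of its points, $C$ is a coordinate subspace and $E$ is a union of coordinate hyperplanes.

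A \emph{transformation} of $(W,\cR,E)$ is given by the blow up $\pi\colon W'\to W$ of an irreducible nonsingular center $C\subset\Sing(\cR)$ transversal to $E$. Let $e$ denote a local equation of the exceptional divisor. The new boundary is $E'=\pi^{-1}(E\cup C)$, and $\cR'$ is the smallest idealistic filtration containing $e^{-n}I_n\cO_{W'}$ in level $n$ for every $n$. As in \cite{KM}, the center may be a surface. It is then its own exceptional divisor, and its strict transform is empty.

\begin{problem}[{cf.~\cite[Problem 4]{KM}}]\label{prob}
Given $(W,\cR,E)$, find a \emph{resolution}, that is, a finite sequence of transformations after which the singular locus is empty.
\end{problem}

In the local version, solved in \cite{KM}, an opponent picks a singular point over the previous one after each blow up, and the next center is required only near that point. A solution of Problem \ref{prob} solves the local version: follow the global sequence, and skip the centers that miss the chosen point.

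Our solution runs as follows. In \S3 we replace $\cR$ by a single ideal with a level. In \S4 we reduce to an ideal $J$ of level $m$ such that each point of its singular locus $S$ has parameters $(x,y,z)$ with two properties: $J$ has order $m$ on the $z$-axis, and $xy$ vanishes on $S$ and on the boundary. From then on there is one rule:
\begin{center}
\emph{blow up any irreducible component of $S$.}
\end{center}
In \S5 we attach to each point of $S$ a triple $(\beta,j,i)$ in a well-ordered set. A blow up has four kinds of chart. In two of them $\beta$ drops. In the other two, $\beta$ does not increase and $(j,i)$ drops.

\section{A quick review of marked ideals}

\subsection{Reformulation of the problem}
A \emph{marked ideal} $(I,a)$ consists of a nonzero coherent ideal and a positive integer. Its singular locus is $\Sing(I,a)=\{P\mid\ord_PI\geq a\}$. Transformations and resolutions of $(W,(I,a),E)$ are defined as in \S2, with $I'=e^{-a}I\cO_{W'}$. Note that $\Sing(I',a)\subset\pi^{-1}\Sing(I,a)$. The operation
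\[
(I,a)\wedge(N,d)=(I^d+N^a,\,ad)
\]
intersects the singular loci, and commutes with transformations whose centers lie in the intersection.

\begin{lemma}\label{lem:filt}
Let $\cR$ be generated in levels $\leq r$. Put $a=r!$ and $I=\sum_{n=1}^r I_n^{a/n}$. Then $\Sing(\cR)=\Sing(I,a)$, and this persists under every sequence of transformations.
\end{lemma}

\begin{proof}
Let $(K_n,n)$ be the transform of the marked ideal $(I_n,n)$, for $1\leq n\leq r$. By induction on the number of blow ups, the level $l$ ideal of the transform of $\cR$ is the sum of the products $\prod K_n^{c_n}$ with $\sum nc_n\geq l$. The transform of $I$ is $\sum K_n^{a/n}$. So both singular loci equal $\bigcap_n\Sing(K_n,n)$.
\end{proof}

\subsection{The ideal of derivatives}
For a marked ideal $(J,m)$ we always write
\[
S=\Sing(J,m),\qquad T=\mathrm{Diff}^{\,m-1}(J),
\]
and $S'$, $T'$ for the same objects attached to a transform $(J',m)$. Here $T$ is generated by the images of $J$ under the differential operators of order $<m$. We use two basic facts about it (cf.~\cite[Chapter 1]{K}).
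\begin{itemize}
\item If $\widehat\cO_{W,P}=k[[x,y,z]]$, then $\widehat T_P$ is generated by the coefficients of the monomials of degree $<m$ in $X,Y,Z$ in the series $f(x+X,y+Y,z+Z)$, for $f\in\widehat J_P$.
\item The zero set of $T$ is $S$, and $J$ has order $\geq m$ at the generic point of every subvariety of $S$.
\end{itemize}

\subsection{Monomial ideals}

\begin{lemma}\label{lem:mon}
If $I$ is a product of powers of the ideals of components of $E$ in a neighborhood of $\Sing(I,a)$, then $(W,(I,a),E)$ has a resolution.
\end{lemma}

\begin{proof}
A \emph{stratum} of codimension $r\geq1$ is an irreducible component of the intersection of $r$ components $D_1,\dots,D_r$ of $E$. Its \emph{weight} is $\sum\ord_{D_l}I$. The singular locus is the union of the strata of weight $\geq a$. Among these, consider those of least codimension $r$, and among them those of greatest weight $w$. Say there are $n$ of them, and blow up one, lying on $D_1,\dots,D_r$. The hypothesis of the lemma persists.

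The exceptional divisor has weight $w-a$. By the minimality of $r$, this is less than every $\ord_{D_l}I$. A stratum inside the exceptional divisor is not contained in the strict transform of some $D_l$. Replacing the exceptional divisor by that $D_l$ gives an old stratum of the same codimension and greater weight. All other strata are strict transforms. Hence $(3-r,w,n)\in\NN^3$ drops, until the singular locus is empty.
\end{proof}

\section{Reduction to the enclosed case}

\subsection{Frames and charts}

\begin{defn}
A \emph{frame} for $(J,m)$ at $P\in S$ is a regular system of parameters $(x,y,z)$ of $\widehat\cO_{W,P}$, with $x,y\in\cO_{W,P}$, such that some $f\in J_P$ has order exactly $m$ on the curve $\{x=y=0\}$. The frame \emph{encloses} a closed set if $xy$ vanishes on that set near $P$.

A triplet $(W,(J,m),F)$ is \emph{framed} if every point of $S$ has a frame enclosing $F$. It is \emph{in the enclosed case} if every point of $S$ has a frame enclosing $F\cup S$.
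\end{defn}

\begin{lemma}\label{lem:chart}
Let $(x,y,z)$ be a frame at $P$ enclosing an irreducible closed set $C$, where $P\in C\subset S$.
\begin{enumerate}
\item Near $P$, the set $C$ is nonsingular, of dimension $\leq1$, and transversal to $\{xy=0\}$.
\item Blow up $C$, and let $P'\in S'$ lie over $P$. After adding to $z$ a suitable element of $(x,y)k[[x,y]]$ and, only if $C=P$, adding to $y$ a constant multiple of $x$, there is a frame $(x',y',z')$ at $P'$ given by a row of the table below.
\item If the original frame encloses $Y$, then $(x',y',z')$ encloses $\pi^{-1}(Y\cup C)$.
\end{enumerate}
\[
\begin{array}{c|c|c|c|c}
 &\text{\rm ideal of }C&(x,y,z)&e&L(u_1,u_2)\\ \hline
\mathrm{I}&(x,z)&(x',\,y',\,x'z')&x'&(u_1-1,\ u_2)\\
\mathrm{II}&(y,z)&(x',\,y',\,y'z')&y'&(u_1,\ u_2-1)\\
\mathrm{III}&(x,y,z)&(x'y',\,y',\,y'z')&y'&(u_1,\ u_1+u_2-1)\\
\mathrm{IV}&(x,y,z)&(x',\,x'y',\,x'z')&x'&(u_1+u_2-1,\ u_2)
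\end{array}
\]
\end{lemma}

The last column, used in \S5, gives the exponent of $x^{u_1}y^{u_2}/e$ as a monomial in $x',y'$.

\begin{proof}
Take $f$ as in the definition of a frame.

(1) Suppose $C\neq P$ and, say, $C\subset\{x=0\}$. As $f\notin(x)$, the set $C$ is a curve, defined by a prime element $g$ of the factorial ring $\cO_{W,P}/(x)$. Since $f$ has order $\geq m$ along $C$, the power $g^m$ divides $f$ in this ring. So $g$ has order $1$ on $\{x=y=0\}$, and $(x,y,g)$ is a regular system of parameters.

(2) By (1) and the implicit function theorem, we can change $z$ so that the completed ideal of $C$ is one of those listed. The point of $\pi^{-1}(P)$ on the strict transform of the $z$-axis is not in $S'$, because $f/z^m$ is a unit there. Any other point of $\pi^{-1}(P)$ becomes the origin of a listed chart after a linear change of the permitted kind that preserves the ideal of $C$. Substitution followed by division by $e^m$ sends distinct monomials to distinct monomials, and sends $z^m$ to $z'^m$. So $z'^m$ occurs in $f/e^m$, which has order $\geq m$ at $P'$. Hence $(x',y',z')$ is a frame.

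(3) The original product $xy$ pulls back to a unit times a monomial in $x',y'$.
\end{proof}

\subsection{From the framed case to the enclosed case}

\begin{proposition}\label{prop:framed}
Let $(W,(J,m),F)$ be framed. Then
\begin{enumerate}
\item every transformation of it is framed, and
\item some finite sequence of transformations brings it to the enclosed case.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with two observations.

(a) \emph{An irreducible surface $C\subset S$ is a permitted center, and the transformation just removes $C$ from $S$.} Let $g$ define $C$ at $P$, and take a frame enclosing $F$, with its element $f$. Since $J_P\subset(g^m)$, the elements $x,y,g$ are regular parameters, and $f$ is a unit times $g^m$. The assertion follows.

(b) \emph{If $C\subset S$ is a nonsingular curve transversal to $F$, then each $P\in C$ has a frame enclosing $F\cup C$.} This is clear if $C\subset F$ near $P$. Otherwise there are parameters in $\cO_{W,P}$ with $C=\{x=z=0\}$ and $F\subset\{y=0\}$. The ideal $J_P\subset(x,z)^m$ has an element of order $m$, whose initial form lies in $k[x,z]$. After a general linear change of $x$ and $z$, this form contains $z^m$, and we have the required frame.

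Assertion (1) follows from (a), (b) and Lemma \ref{lem:chart}.

For (2), remove the surfaces from $S$ by (a). Let $\Gamma$ be the union of the curves in $S$ not contained in $F$, and use the same letter for its strict transforms. By the finiteness of normalization, finitely many blow ups of singular points of $\Gamma$ make it nonsingular. After that, blowing up a point of $\Gamma\cap F$ lowers by $1$ the local intersection number of $\Gamma$ with each component of $F$ through the point, and the new divisor meets $\Gamma$ with intersection number $1$. So finitely many such blow ups make $\Gamma$ transversal to $F$. Now $S$ lies in the union of $F$, $\Gamma$ and a finite set. By (1) and (b), we are in the enclosed case.
\end{proof}

\subsection{From the general case to the framed case}

\begin{proposition}\label{prop:general}
If every framed triplet has a resolution, then so does every triplet $(W,(I,a),E)$.
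\end{proposition}

\begin{proof}
Step 1. \emph{We resolve $(W,(J,m),E)$ when $\ord_PJ\leq m$ for all $P$.}

At each stage write $E=G\cup F$, where $G$ is the strict transform of the initial boundary and $F$ is the union of the exceptional divisors created in this step. Initially $F=\emptyset$, so general parameters show that $(W,(J,m),F)$ is framed. It stays framed by Proposition \ref{prop:framed} (1). We use induction on the largest number $s$ of components of $G$ through a point of $S$. This number never increases. If $s=0$, a resolution of $(W,(J,m),F)$ does what we want.

If $s>0$, let $I_G$ be the ideal of $G$. The triplet $(W,(J,m)\wedge(I_G,s),F)$ is framed, by the frames of $(J,m)$. Take a resolution of it. Each point $P$ of the first center $C$ lies on exactly $s$ components of $G$, so $C$ is contained in every component of $G$ that it meets. This has two consequences.
\begin{itemize}
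\item The transform of $(I_G,s)$ is given by the ideal of the strict transform of $G$.
\item The center $C$ is transversal to $E$. Indeed, the equations of the components of $E$ containing $C$ extend to a minimal set of generators of the ideal of $C$ at $P$. The other components through $P$ belong to $F$, so their equations are part of a regular system of parameters on $C$.
\end{itemize}
The same argument then applies to each later center. At the end, $s$ has dropped.

Step 2. \emph{The general case.}

We maintain a factorization $I=MN$, where $N$ is an ideal and $M$ is an invertible fractional ideal which is trivial outside $E$. We start from $N=I$. Let $d$ be the largest order of $N$ at a point of $\Sing(I,a)$. If $d>0$, the ideal of $(I,a)\wedge(N,d)$ has order $\leq ad$ everywhere, so Step 1 resolves this marked ideal. Transform $N$ with level $d$ along the way. The factorization persists, and at the end $N$ has order $<d$ on $\Sing(I,a)$. Repeating, we reach $\Sing(I,a)=\emptyset$ or $d=0$. In the latter case Lemma \ref{lem:mon} applies.
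\end{proof}

\section{Detailed discussion of the enclosed case}

\subsection{The invariant ``$\inv$''}
Let $(x,y,z)$ be a frame at $P\in S$ which encloses $S$. By the Nullstellensatz, $T_P$ contains a power of $xy$. In particular $\widehat J_P\not\subset(z^m)$, since otherwise $\widehat T_P\subset(z)$.

Let $\fn$ be the maximal ideal of $k[[x,y]]$. For $\varphi=\sum_{u\in\NN^2}\varphi_ux^{u_1}y^{u_2}$, let $o(\varphi)$ be the least $u$ with $\varphi_u\neq0$, and let $o(0)=\infty$. This is a valuation. Fix generators of $J_P$, and set
\[
\Sigma(z)=\Bigl\{\frac{u}{m-n}\Bigm| n<m\text{ and }x^{u_1}y^{u_2}z^n\text{ occurs in a generator}\Bigr\},
\qquad v(z)=\min\Sigma(z).
\]
The minimum exists, because $\Sigma(z)$ is a nonempty subset of $\frac1{m!}\NN^2\setminus\{0\}$. For $t\in\QQ_{\geq0}^2$, we have $v(z)\geq t$ exactly when every generator $f=\sum f_n(x,y)z^n$ satisfies
\begin{equation}\label{eq:v}
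o(f_n)\geq(m-n)t\quad\text{for all }n.
\end{equation}
Condition \eqref{eq:v} defines an ideal, so $v(z)$ does not depend on the generators. We now keep $x,y$ fixed and vary $z$.

\begin{lemma}\label{lem:twice}\
\begin{enumerate}
\item For $\varphi\in\fn$, the least of $v(z)$, $v(z+\varphi)$, $o(\varphi)$ occurs at least twice among the three.
\item The function $\varphi\mapsto v(z+\varphi)$ attains a maximum on $\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $f=\sum f_nz^n\in J_P$ in powers of $w=z+\varphi$. The coefficient of $w^l$ is
\[
\sum_{n\geq l}\binom nl f_n\,(-\varphi)^{n-l}.
\]
By \eqref{eq:v}, we get $v(w)\geq\min\{v(z),o(\varphi)\}$. By symmetry, $v(z)\geq\min\{v(w),o(\varphi)\}$. It remains to show that $t:=o(\varphi)<v(z)$ implies $v(w)\leq t$. Take $l=0$, and take $f$ with $f_m$ a unit. The term with $n=m$ has value $mt$, and every other term has a greater value. So the sum has value $mt$, and $v(w)\leq t$.

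(2) Let $u\in\NN^2$. By (1), all $\varphi\in\fn$ with $v(z+\varphi)>u$ have the same coefficient at $u$. Call it $\varphi^*_u$, and put $\varphi^*_u=0$ if there is no such $\varphi$. This defines $\varphi^*\in\fn$ with $o(\varphi^*-\varphi)\geq v(z+\varphi)$ for every $\varphi\in\fn$. By (1) again, $v(z+\varphi^*)\geq v(z+\varphi)$.
\end{proof}

\begin{defn}[Invariant ``$\inv$'']
The \emph{vertex} of the frame is
\[
(\alpha,\beta)=\max_{\varphi\in\fn}v(z+\varphi).
\]
Let $(j,i)\in\NN^2$ be the least pair with $x^iy^j\in T_P$; note that the exponent of $y$ comes first. We define
\[
\inv(P)=\min\,(\beta,j,i)\ \in\ \tfrac1{m!}\NN\times\NN\times\NN,
\]
where the minimum is over all frames at $P$ enclosing $S$. The set of values is well-ordered.
\end{defn}

\begin{lemma}\label{lem:isolated}
If $P$ is an isolated point of $S$, then $\alpha<1$ and $j=0$. Moreover, $(\beta,j,i)$ is unchanged when a constant multiple of $x$ is added to $y$.
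\end{lemma}

\begin{proof}
The ideal $T_P$ is primary to the maximal ideal. So $j=0$, and $i$ depends only on $x$. If $\alpha\geq1$, then $\widehat J_P\subset(x,z+\varphi)^m$ for some $\varphi$. This gives $\widehat T_P\subset(x,z+\varphi)$, which is impossible. Finally, substituting $y+cx$ for $y$ adds to each monomial only terms of greater exponent. So it changes neither $o$ nor the vertex.
\end{proof}

\subsection{Behavior under blow up}
In this subsection, $(x,y,z)$ and $(x',y',z')$ are frames at $P$ and $P'$, enclosing $S$ and $S'$, and related by a row of the table in Lemma \ref{lem:chart}. Their vertices are $(\alpha,\beta)$ and $(\alpha',\beta')$. We regard $L$ as an affine bijection of $\QQ^2$. It maps $\mathbb Z^2$ onto itself.

\begin{proposition}[Splicing]\label{prop:splice}
There is a set $\Sigma\subset\QQ^2$ such that
\[
(\alpha,\beta)=\min\Sigma\qquad\text{and}\qquad(\alpha',\beta')=\min L(\Sigma).
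\]
\end{proposition}

\begin{proof}
Choose $\varphi(x,y)$ and $\psi(x',y')$ with $v(z+\varphi)=(\alpha,\beta)$ and $v(z'+\psi)=(\alpha',\beta')$. Let $\Lambda=\{u\in\NN^2\mid L(u)\in\NN^2\setminus\{0\}\}$, and note that $0\notin\Lambda$. Define $\chi\in\fn$ by
\[
\chi_u=\begin{cases}
\varphi_u&\text{if }u\in\Lambda\text{ and }u<(\alpha,\beta),\\
\psi_{L(u)}&\text{if }u\in\Lambda\text{ and }u\geq(\alpha,\beta),\\
0&\text{if }u\notin\Lambda.
\end{cases}
\]
Then $\chi'=\chi/e$ lies in $(x',y')k[[x',y']]$, and $\chi'_{L(u)}=\chi_u$ for $u\in\Lambda$. Since $z+\chi=e(z'+\chi')$, the frames $(x,y,z+\chi)$ and $(x',y',z'+\chi')$ are related by the same row of the table.

Put $\Sigma=\Sigma(z+\chi)$. As generators at $P'$, use the generators at $P$ divided by $e^m$. Transforming them monomial by monomial gives $\Sigma(z'+\chi')=L(\Sigma)$. Both sets therefore lie in $\QQ^2_{\geq0}\setminus\{0\}$. Hence
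\begin{equation}\label{eq:int}
u\in\Sigma\text{ belongs to }\Lambda\text{ as soon as }u\text{ or }L(u)\text{ is integral.}
\end{equation}

Suppose that $u=\min\Sigma$ is less than $(\alpha,\beta)$. Lemma \ref{lem:twice} (1) gives $o(\varphi-\chi)=u$, so $u$ is integral and $\varphi_u\neq\chi_u$. By \eqref{eq:int}, this contradicts the definition of $\chi$. Thus $\min\Sigma=(\alpha,\beta)$.

Next let $\min L(\Sigma)=L(u)$ with $u\in\Sigma$. By what we just proved, $u\geq(\alpha,\beta)$. Suppose that $L(u)<(\alpha',\beta')$. Lemma \ref{lem:twice} (1) gives $o(\psi-\chi')=L(u)$, so $L(u)$ is integral and $\psi_{L(u)}\neq\chi'_{L(u)}$. By \eqref{eq:int}, this again contradicts the definition of $\chi$.
\end{proof}

\begin{lemma}[cf.~\cite{Gir}]\label{lem:giraud}
In rows {\rm I} and {\rm IV}, where $e=x=x'$, we have $T_P\subset x\,T'_{P'}$.
\end{lemma}

\begin{proof}
We may work in the completions. Let $f\in\widehat J_P$, and write $f=x^mf'$. Substitute $(x+xX,\,y+xY,\,z+xZ)$ for $(x,y,z)$. This amounts to replacing $x'$ by $x'(1+X)$, replacing $z'$ by $(z'+Z)/(1+X)$, and replacing $y'$ by $y'+x'Y$ in row I or by $(y'+Y)/(1+X)$ in row IV. All three increments lie in the ideal $(X,Y,Z)$. So after the substitution, the coefficients of $f'$ in degrees $<m$ in $X,Y,Z$ lie in $\widehat T'_{P'}$.

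Now let $g$ be a coefficient of $f(x+X,y+Y,z+Z)$ in degree $n<m$. Comparing the two sides of $f=x^mf'$ after the substitution gives $x^ng\in x^m\widehat T'_{P'}$. Hence $g\in x\,\widehat T'_{P'}$.
\end{proof}

\subsection{Termination of the procedure}

\begin{theorem}\label{thm:drop}
Suppose that $P\in S$ has a frame enclosing $S$. Let $C$ be any irreducible component of $S$ through $P$. Then $C$ is nonsingular at $P$. After blowing up $C$, every $P'\in S'$ over $P$ has a frame enclosing $S'$, and
\[
\inv(P')<\inv(P).
\]
\end{theorem}

\begin{proof}
Take a frame with $(\beta,j,i)=\inv(P)$, and apply Lemma \ref{lem:chart} with $Y=S$. This gives everything but the inequality. In rows III and IV the component $C$ is a point, so Lemma \ref{lem:isolated} applies. In particular, the coordinate changes made in Lemma \ref{lem:chart} do not affect $(\beta,j,i)$. It suffices to show that the triple $(\beta',j',i')$ of the frame $(x',y',z')$ is smaller.

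In rows I, II and III, the map $L$ preserves the lexicographic order. So Proposition \ref{prop:splice} gives $(\alpha',\beta')=L(\alpha,\beta)$ in these rows.

\smallskip
\noindent\emph{Case} I. We have $\beta'=\beta$. Lemma \ref{lem:giraud} gives $(j',i')\leq(j,i-1)$.

\smallskip
\noindent\emph{Case} II. We have $\beta'=\beta-1$.

\smallskip
\noindent\emph{Case} III. We have $\beta'=\alpha+\beta-1<\beta$, since $\alpha<1$.

\smallskip
\noindent\emph{Case} IV. By Proposition \ref{prop:splice}, $(\alpha',\beta')=L(u)$ for some $u$ with $u\geq(\alpha,\beta)$ and $L(u)\leq L(\alpha,\beta)$. The first coordinates give $u_1\geq\alpha$ and $u_1+u_2\leq\alpha+\beta$. Hence $\beta'=u_2\leq\beta$. Since $j=0$, Lemma \ref{lem:giraud} gives $(j',i')\leq(0,i-1)$.
\end{proof}

We can now recover \cite[Theorem 1]{KM}, with $\inv$ in the role of the invariant $\inv_{\mathrm{MON}}$ used there.

\begin{corollary}\label{cor:KM}
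Let $(W,\cR,E)$ be in the monomial case with $\tau=1$ at $P$, in the sense of \cite[\S5.1]{KM}. After each blow up of the procedure of \cite[\S5.3]{KM}, a point over the current one either lies outside the singular locus or has a smaller value of $\inv$. Hence that procedure terminates.
\end{corollary}

\begin{proof}
We need only two features of that case. First, there are formal parameters $(x,y,z)$ such that $\widehat\cR_P$ contains, in some level $q$, an element with initial form $z^q$. Second, $\widehat\cR_P$ contains in a positive level a monomial in $x,y$, and the variables occurring in it define components of $E$.

We compute $\inv$ from the marked ideal of Lemma \ref{lem:filt}, for a fixed $r\geq q$, and from its transforms. Replace $x,y$ by elements of $\cO_{W,P}$ with the same linear parts, which define the same components of $E$ where applicable. This gives a frame enclosing $S$. The procedure blows up a curve component of $S$ through the current point if there is one, and the point itself otherwise. So Theorem \ref{thm:drop} applies at every step.
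\end{proof}

\begin{theorem}\label{thm:main}
Every triplet $(W,\cR,E)$ with $\dim W=3$ has a resolution. In particular, the local version of Problem \ref{prob} has a solution.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:filt} and Propositions \ref{prop:framed} and \ref{prop:general}, it suffices to resolve a triplet $(W,(J,m),F)$ in the enclosed case. As long as $S\neq\emptyset$, blow up any irreducible component of $S$. By Lemma \ref{lem:chart}, this center is nonsingular and transversal to $F$, and we remain in the enclosed case.

Suppose that this goes on forever. Each center is the strict transform either of a component of the initial $S$, or of one of the finitely many components created by blowing up an earlier center. In the second case, call that earlier center its parent. The centers then form finitely many finitely branching trees. By K\"onig's lemma there is an infinite chain of centers $C_0\leftarrow C_1\leftarrow\cdots$, each mapping properly into its parent.

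For fixed $n$, the images in $C_n$ of the $C_l$ with $l\geq n$ form a decreasing sequence of nonempty closed sets. It stabilizes at some $Z_n$, and $Z_{n+1}$ maps onto $Z_n$. So we can choose points $P_n\in Z_n$ with $P_{n+1}$ over $P_n$. A blow up leaves $\inv$ unchanged away from its center, and lowers it over the center by Theorem \ref{thm:drop}. Hence $\inv(P_0)>\inv(P_1)>\cdots$, which is impossible in a well-ordered set.
\end{proof}

We close with an example and a comment on scope.

\begin{remark}[A kangaroo point, cf.~\cite{Hau10}]
Let $\operatorname{char}k=2$, $m=2$, $F=\{xy=0\}$, and let $J$ be generated by $z^2+xy\bigl((x+y)^2+x^5\bigr)$. The origin is isolated in $S$. In the chart $(x,y,z)=(x,\,x(y'+1),\,xz')$, the generator becomes
\[
(z'+xy')^2+x^2\bigl(y'^3+x^3(1+y')\bigr).
\]
The residual order, which is the order of the last factor in parentheses, rises from $2$ to $3$. The triple $(\beta,j,i)$ of these frames falls from $(3/2,0,8)$ to $(3/2,0,4)$.
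\end{remark}

\begin{remark}[Scope]
Like $\inv_{\mathrm{MON}}$, the invariant $\inv$ measures progress but does not select the center. We make no claim that it is upper semicontinuous, or that the resolution is functorial. The assumption $k=\overline k$ is used in Lemma \ref{lem:chart} to make $P'$ the origin of a chart. For arbitrary excellent surfaces we refer to \cite{CJS} and \cite{CS}.
\end{remark}

\end{document}
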